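\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof for list-coloring apex-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph that becomes planar after the deletion of $t$ vertices.
Dvo\v{r}\'ak and Thomas proved that the colorability of a $(t+3)$-connected $H$-minor-free graph
from lists of bounded size at least $t+4$ can be decided in polynomial time.
Their proof rests on a refinement of the graph minor structure theorem and on Postle's linear
bound for $5$-list-critical plane graphs. We give a short proof that assumes neither.
The algorithm runs planarity tests, deletes the vertices that these tests single out,
and finishes by dynamic programming.
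\end{abstract}

Graphs are finite and have no loops or parallel edges. A \emph{list assignment} $L$ for a graph $G$ gives each
vertex $v$ a set $L(v)$ of colors, and $G$ is \emph{$L$-colorable} if a color can be picked from each list
so that adjacent vertices get different colors.

This notion goes back to Vizing~\cite{vizing} and to Erd\H{o}s et al.~\cite{ert}.
Deciding $L$-colorability of planar graphs is NP-complete for lists of size three or four~\cite{gutner},
while lists of size five always suffice by a theorem of Thomassen~\cite{thom5}.
With lists of size five, the problem remains tractable on every fixed surface~\cite{dk,thesis}.
Dvo\v{r}\'ak and Thomas found a counterpart for graphs with an excluded minor.
Call a graph \emph{$t$-apex} if the deletion of some $t$ of its vertices leaves a planar graph.

\begin{theorem}[Dvo\v{r}\'ak and Thomas~\cite{dt}]\label{thm-main}
Fix integers $t\ge 0$ and $b\ge t+4$ and a $t$-apex graph $H$. Given a $(t+3)$-connected $H$-minor-free graph $G$
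and a list assignment $L$ with $t+4\le |L(v)|\le b$ for all $v\in V(G)$, one can decide in polynomial time
whether $G$ is $L$-colorable.
\end{theorem}

The purpose of this paper is to give a simpler proof. We keep the plan of~\cite{dt}, which is to delete vertices
lying deep inside planar parts of $G$, so that the tree-width becomes logarithmic.
In~\cite{dt}, the planar parts come from the structure theorem of Robertson and Seymour. That theorem has to be
strengthened to control the apex vertices, and the resulting decomposition has to be computed.
The deletions are justified by a bound on the size of critical plane graphs~\cite{thesis,pt},
whose proof takes a separate paper.

Our argument needs no structure theorem, and no surfaces, vortices or tangles.
The vertices to be deleted are recognized by planarity tests and removed all at once.
A one-page induction from Thomassen's theorem shows that they are irrelevant,
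and a direct argument shows that every large grid minor contains one of them.
Grids appear only in the analysis, and the algorithm never looks for one.

Apart from textbook facts, we use four results, each stated where it is needed: Thomassen's theorem,
Gallai's theorem on disjoint paths, the two paths theorem, and the linear relation between tree-width and grid minors
in $H$-minor-free graphs. The last is the deepest. It was proved by Demaine and Hajiaghayi~\cite{dh},
and Kawarabayashi and Kobayashi~\cite{kk} gave a proof independent of the structure theorem.

Section~\ref{sec-alg} contains the coloring argument and the algorithm.
The statement about grids on which the algorithm relies (Theorem~\ref{thm-deep}) is proved in Section~\ref{sec-grid}.

\section{Algorithm}\label{sec-alg}

A set of vertices is \emph{connected} if it induces a connected subgraph, and we identify components with their vertex sets.
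We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $G/Z$ for the graph obtained from $G$
by contracting a non-empty connected set $Z$ to one vertex.

\subsection{Planar graphs}

Let $F$ be a graph equipped with a function $f:V(F)\to\mathbb{Z}$ such that $f\le 5$.
The vertices $v$ with $f(v)<5$ are \emph{outer}. We call $F$ a \emph{canvas} if the graph obtained by adding a new vertex
adjacent to all outer vertices is planar. It is \emph{choosable} if it is $L$-colorable whenever
$|L(v)|\ge f(v)$ for all $v$. Thus the empty canvas is choosable, and a canvas with $f(v)\le 0$ for some $v$ is not.
Since the outer vertices can be drawn on the outer face, Thomassen's theorem gives the following.

\begin{theorem}[Thomassen~\cite{thom5}]\label{thm-thom}
Every canvas with $f\ge 3$ is choosable.
\end{theorem}

For $S\subseteq V(F)$, let $F[S]$ be the induced subgraph with the restriction of $f$, and let $F\ominus S$ be the graph $F-S$
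with the function $v\mapsto f(v)-|N(v)\cap S|$. We say that $F\ominus S$ arises by \emph{removing} $S$.
If each component of $F[S]$ contains an outer vertex, then $F\ominus S$ is a canvas,
as we see by contracting $S$ into the added vertex. If both $F[S]$ and $F\ominus S$ are choosable, then so is $F$.

A non-empty canvas $F$ is \emph{irreducible} if $F\ominus S$ is not choosable for any $S\subsetneq V(F)$.
We need three immediate consequences of the definitions.
\begin{itemize}
\item If $F$ is irreducible, then so is every non-empty canvas of the form $F\ominus S$.
\item If $F$ is irreducible, then $\deg v\ge f(v)$ for every vertex $v$ (remove all other vertices).
\item If $F$ is a canvas and $Y$ is a minimal set such that $F[Y]$ is not choosable, then $F[Y]$ is irreducible
and connected. By Theorem~\ref{thm-thom}, it contains an outer vertex.
\end{itemize}

We will show that a fixed fraction of the vertices of an irreducible canvas are outer.
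This is a version of the linear bound of Postle and Thomas~\cite{pt}, phrased in terms of what Postle~\cite{postle}
calls deletable subgraphs. From~\cite{pt} we borrow the word canvas, the idea of an induction on a slightly perturbed
edge count, and the idea of splitting along a smaller critical subgraph.
The step that saves a color is the operation \textsc{DelSave} of Bernshteyn and Lee~\cite{bl}.
Combining this step with a term for the vertices of small degree lets us avoid any analysis of the drawing.

Let $n_2(F)$ be the number of vertices of degree at most two, and let
$$\rho(F)=21|E(F)|+\sum_{v\in V(F)}\bigl(36-20f(v)\bigr)-3n_2(F).$$
For every $S\subseteq V(F)$ we have
\begin{equation}\label{eq-split}
\rho(F)\ge \rho(F[S])+\rho(F\ominus S),
\end{equation}
because an edge leaving $S$ contributes $21$ to the left side and $20$ to the right side, and $n_2(F)\le n_2(F[S])+n_2(F-S)$.

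The \emph{value} of a vertex $v$ is $\rho(F)-\rho(F\ominus\{v\})$. If $v$ has degree $d$ and has $k$ neighbors of degree
three, then its value is $36+d-20f(v)+3k$ when $d\ge 3$, and three less when $d\le 2$.
In an irreducible canvas we have $d\ge f(v)$, and so the value of $v$ is at least
\begin{equation}\label{eq-value}
\begin{cases}
13&\text{if $f(v)\le 1$,}\\
-5&\text{if $f(v)=2$ and $d=2$,}\\
d-4&\text{if $f(v)=2$ and $d\ge 3$,}\\
-21+3k&\text{if $f(v)=3$.}
\end{cases}
\end{equation}

\begin{lemma}\label{lemma-pot}
Every irreducible canvas $F$ satisfies $\rho(F)\ge 33$. Consequently, $\sum_{v\in V(F)} f(v)<\frac{99}{20}|V(F)|$.
\end{lemma}
\begin{proof}
The second claim follows from the first, since $|E(F)|\le 3|V(F)|$.
Let $F$ be a counterexample to the first claim with as few vertices as possible.
An irreducible canvas with one vertex has $f\le 0$ and $\rho\ge 33$, so $|V(F)|\ge 2$.
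By minimality, every outer vertex has negative value. By (\ref{eq-value}), we have $f\ge 2$, and every vertex of
$X=\{v:f(v)=2\}$ has degree two or three.
The set $X$ is independent, as removing two adjacent vertices of $X$ in turn would decrease $\rho$ by at least $-5+13$
and leave a smaller counterexample.

Hence $F[X]$ is choosable, and so the canvas $F\ominus X$ is not. By Theorem~\ref{thm-thom}, some vertex $u\notin X$
has at least $f(u)-2$ neighbors in $X$. Let $U$ consist of exactly $f(u)-2$ of them, so that $1\le |U|\le 3$,
and let $v$ be a vertex of $U$ of smallest degree. Consider the irreducible canvases
$$F_0=F\ominus(U\setminus\{v\})\qquad\text{and}\qquad F_1=F_0\ominus\{u\},$$
with functions $f_0$ and $f_1$. We have $f_0(u)=3$, $f_0(v)=2$ and $f_1(v)=1$.
Let $F_2$ be the canvas obtained from $F_1$ by raising $f_1(v)$ to $2$.
Given lists for $F_0$ with $|L(u)|=3$ and $|L(v)|=2$, we can give $u$ a color not in $L(v)$.
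Thus if $F_2$ were choosable, then $F_0$ would be as well.
So there is a minimal set $Y$ such that $F_2[Y]$ is not choosable, and $\rho(F_2[Y])\ge 33$ by the choice of $F$.

Suppose that $Y\neq V(F_2)$. Since $Y$ is connected and contains an outer vertex, $F_1\ominus Y$ is an irreducible canvas.
As $\rho(F_1[Y])\ge\rho(F_2[Y])$, inequality (\ref{eq-split}) gives $\rho(F_1)\ge 33+33$.
By (\ref{eq-value}),
$$\rho(F)\ge \rho(F_1)-21-2\cdot 5\ge 35,$$
a contradiction.

Therefore $Y=V(F_2)$, and $F_2$ is irreducible. Then $v$ has degree at least two in $F_2$, and thus degree three in $F$ and in $F_0$.
By the choice of $v$, all vertices of $U$ have degree three. Hence each vertex of $U\setminus\{v\}$ has value at least $-1$
when it is removed, and the value of $u$ in $F_0$ is at least $-18$. Since $\rho(F_1)=\rho(F_2)+20\ge 53$, we obtain
$$\rho(F)\ge 53-18-2=33,$$
which is again a contradiction.
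\end{proof}

\subsection{Deep vertices}

Let $t\ge 0$ be fixed and let $r\ge 1$ be an integer. A vertex $v$ of a graph $G$ is \emph{$r$-deep} if there are a set
$A\subseteq V(G)\setminus\{v\}$ with $|A|<t$ and a non-empty connected set $Z\subseteq V(G)\setminus A$ such that
\begin{itemize}
\item $(G-A)/Z$ is planar, and
\item the distance from $v$ to $Z$ in $G-A$ is greater than $r$.
\end{itemize}
As in~\cite{thesis}, a linear bound on the size gives a logarithmic bound on the depth.

\begin{lemma}\label{lemma-irrel}
Let $G$ be a graph with $n$ vertices, let $L$ assign it lists of size at least $t+4$, and let $r\ge 100\ln n$ be a positive integer.
Let $G'$ be obtained from $G$ by deleting all its $r$-deep vertices. If $G'$ is $L$-colorable, then so is $G$.
\end{lemma}
\begin{proof}
Suppose not, and let $G_0$ be a minimal induced subgraph of $G$ that is not $L$-colorable.
Then $G_0$ contains a vertex $v$ that is $r$-deep in $G$. Let $A$ and $Z$ be as in the definition.
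For $i\ge 1$, let $V_i$ be the set of vertices of $G_0-A$ whose distance from $Z$ in $G-A$ is at least $i$.
Thus $v\in V_{r+1}$.

Fix $i\le r$, and equip $F=G[V_i]$ with the function $f$ equal to $5$ on $V_{i+1}$ and to $0$ elsewhere.
Contracting the set of all vertices of $G-A$ at distance less than $i$ from $Z$ shows that $F$ is a canvas.
We claim that it is irreducible. Let $S\subsetneq V_i$ and $D=V_i\setminus S$.
If $D\not\subseteq V_{i+1}$, then $f$ vanishes at a vertex of $D$, and $F\ominus S$ is not choosable.
Otherwise, all neighbors of $D$ in $G_0-D$ belong to $S\cup A$.
Take an $L$-coloring of $G_0-D$. It leaves at least
$$t+4-|A|-|N(w)\cap S|\ge 5-|N(w)\cap S|$$
colors available at each $w\in D$, and it does not extend to $G_0$. So again $F\ominus S$ is not choosable.

Lemma~\ref{lemma-pot} now gives $|V_{i+1}|<0.99|V_i|$ for $1\le i\le r$.
Hence $|V_{r+1}|<e^{-r/100}n\le 1$, a contradiction.
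\end{proof}

The connectivity assumption is needed only for the next result, which we prove in Section~\ref{sec-grid}.

\begin{theorem}\label{thm-deep}
For every $t$-apex graph $H$, there is an integer $c$ such that the following holds for all integers $r\ge 1$.
If $G$ is $(t+3)$-connected and $H$-minor-free, then every subgraph of $G$ with a $cr\times cr$ grid minor
contains a vertex that is $r$-deep in $G$.
\end{theorem}

\subsection{The algorithm}

We pass from grids to tree-width by the following result.

\begin{theorem}[Demaine and Hajiaghayi~\cite{dh}; see also~\cite{kk}]\label{thm-grid}
For every graph $H$, there is a constant $c_H$ such that for all $k\ge 1$, every $H$-minor-free graph of tree-width at least $c_Hk$
has a $k\times k$ grid minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $n=|V(G)|$ and $r=\lceil 100\ln n\rceil$. For each set $A$ of fewer than $t$ vertices and each vertex $v\notin A$,
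let $B$ be the set of vertices at distance at most $r$ from $v$ in $G-A$.
Mark $v$ if $(G-A)/Z$ is planar for some component $Z$ of $G-A-B$. This takes polynomial time.
The marked vertices are exactly the $r$-deep ones. Indeed, a set $Z$ from the definition of an $r$-deep vertex lies in a component $Z'$ of $G-A-B$,
and $(G-A)/Z'$ is a minor of $(G-A)/Z$.

Delete the marked vertices to obtain $G'$. By Lemma~\ref{lemma-irrel}, it suffices to decide whether $G'$ is $L$-colorable.
By Theorem~\ref{thm-deep}, $G'$ has no $cr\times cr$ grid minor, and so its tree-width $w$ is $O(\log n)$ by Theorem~\ref{thm-grid}.
A tree decomposition of $G'$ of width $O(w)$ can be found in time $2^{O(w)}n^2$ (see~\cite[Section~7.6]{book}),
and dynamic programming over it~\cite{js} decides $L$-colorability in time $b^{O(w)}n^{O(1)}$.
Both bounds are polynomial in $n$.
\end{proof}

\section{Grid minors}\label{sec-grid}

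Theorem~\ref{thm-deep} is a relative of the flat wall theorem of Robertson and Seymour~\cite{rs13}.
The closest statement is due to Giannopoulou and Thilikos~\cite{gt}, who obtain a flat wall with fewer than $t$ apices
from the structure theorem. We follow the outline of the elementary proofs of the flat wall theorem by
Kawarabayashi et al.~\cite{ktw} and Chuzhoy~\cite{chuzhoy}: exclude long jumps, exclude crosses, and apply the two paths theorem.
The number of apices is reduced by counting, much as in~\cite{gt,ktw}.
Two things keep the proof short. Long jumps are handled by applying Gallai's theorem three times,
and we need only one deep vertex rather than a whole flat wall.

\begin{theorem}[Gallai~\cite{gallai}]\label{thm-gallai}
Let $U$ be a set of vertices of a graph and let $k\ge 1$. Either there are $k$ disjoint paths, each joining two distinct vertices of $U$,
or some set of at most $2k-2$ vertices meets all such paths.
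\end{theorem}

\begin{theorem}[Seymour~\cite{seymour}, Thomassen~\cite{thom2}]\label{thm-two}
Let $x_1$, $x_2$, $y_1$, $y_2$ be distinct vertices of a graph $J$, and suppose that $J$ has no two disjoint paths joining $x_1$ to $y_1$ and $x_2$ to $y_2$.
Then there is a planar graph $T$ with $\{x_1,x_2,y_1,y_2\}\subseteq V(T)\subseteq V(J)$ and $J[V(T)]\subseteq T$
such that for each component $Y$ of $J-V(T)$, the set $N_J(Y)$ is a clique of $T$ of size at most three.
\end{theorem}

In the terminology of~\cite{thom2}, $J$ is a spanning subgraph of a web, and $T$ is the plane graph on which the web is built.

\subsection{Routing}

All the minors we construct come from the following observation.

\begin{lemma}\label{lemma-route}
Let $h\ge 2$, and let $Q_1,\ldots,Q_k$ be rectangular subgrids of a grid, all occupying the same rows and listed from left to right.
Suppose that there are at least $h$ rows above them, $h$ rows below them, and $h$ columns between any two of them.
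Let $p_1,\ldots,p_k\in\{1,\ldots,h\}$. Then the grid has disjoint paths $P_1,\ldots,P_h$ passing $Q_1,\ldots,Q_k$ in order such that
\begin{itemize}
\item in the columns of $Q_i$, the paths $P_1,\ldots,P_h$ occupy, from top to bottom, the $p_i$ rows just above $Q_i$
and the $h-p_i$ rows just below $Q_i$, and
\item the paths use no column to the left of $Q_1$ or to the right of $Q_k$, and no row at distance greater than $h$ from the rectangles.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the subgrid formed by the permitted rows and the columns between $Q_i$ and $Q_{i+1}$.
We must link $h$ given vertices of its first column to $h$ given vertices of its last column.
A set of fewer than $h$ vertices misses a column and the row of a given vertex on each side.
So the paths exist by Menger's theorem, and they keep their order by planarity.
\end{proof}

\subsection{Isolating the windows}

For the rest of the paper, let $H$, $G$ and $r$ be as in Theorem~\ref{thm-deep}, and let $X$ be a set of $t$ vertices such that $H-X$ is planar.
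Choose $h\ge\max(2,|V(H)|)$ so that the disjoint union of $H-X$ and $t$ isolated vertices is a minor of the $h\times h$ grid.
Then $H$ is a minor both of $K_h$ and of the graph $H^\star$ obtained from this grid by adding $t$ vertices, each adjacent to the whole grid.
(In $H^\star$, the added vertices become a clique when each is contracted with one of the isolated vertices.)
Thus neither $K_h$ nor $H^\star$ is a minor of $G$. Let
$$s=h^2(3h^2)^t+h^2,\qquad \ell=100h^2s,\qquad c=3h(4\ell+3),\qquad m=2hr+1.$$

Let $\Gamma$ be the grid with $7m$ rows and $(4\ell+3)m\le cr$ columns.
A subgraph of $G$ with a $cr\times cr$ grid minor contains a \emph{model} $M$ of $\Gamma$. This is a subgraph consisting of disjoint trees
with vertex sets $\mu(q)$ for $q\in V(\Gamma)$, and of one edge between $\mu(q)$ and $\mu(q')$ for each $qq'\in E(\Gamma)$.
We take $M$ minimal, so that it has maximum degree at most four. For a part $Q$ of $\Gamma$, let $\mu(Q)=\bigcup_{q\in Q}\mu(q)$.
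Our goal is to find an $r$-deep vertex in $M$.

Divide $\Gamma$ into $m\times m$ \emph{blocks}, with coordinates $(x,y)$ where $1\le x\le 4\ell+3$ and $|y|\le 3$.
For $1\le i\le \ell$, the \emph{core} $C_i$ is the block $(4i,0)$, and the \emph{window} $W_i$ is the union of the blocks
with $|x-4i|\le 2$ and $|y|\le 2$.

\begin{lemma}\label{lemma-isolate}
There are a set $A\subseteq V(G)$ with $|A|\le 3h^2$, a set $I\subseteq\{1,\ldots,\ell\}$ of $s$ indices, no two of them consecutive,
and pairwise disjoint connected sets $D_i\subseteq V(G)\setminus A$ for $i\in I$, such that
\begin{itemize}
\item[\textrm{(a)}] $D_i\cap V(M)=\mu(C_i)$ and $N_G(D_i)\subseteq A\cup\mu(W_i)$ for each $i\in I$, and
\item[\textrm{(b)}] $A\cap\mu(q)=\emptyset$ whenever the column of $q$ meets a window with index in $I$ or lies between two such windows.
\end{itemize}
\end{lemma}
\begin{proof}
For $j\in\{1,2,3\}$, let the \emph{ladder} $\Lambda_j$ be the union of the blocks with $|y|=j$ and the blocks with $|y|<j$ and $x\equiv j\pmod 4$.
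No block belongs to all three ladders. The graph $\Gamma-\Lambda_j$ consists of $\ell$ \emph{holes} and at most four other components,
where the hole $Q_{i,j}$ is the union of the blocks with $4i+j-4<x<4i+j$ and $|y|<j$. Note that $C_i\subseteq Q_{i,j}\subseteq W_i$.

Fix $j$. For each $i$, choose a vertex $u_i\in\mu(Q_{i,j})$ incident with an edge of $M$ going to the row just above $Q_{i,j}$.
Suppose that $G-\mu(\Lambda_j)$ has $\binom{h}{2}$ disjoint paths, each joining two of these vertices.
Assign to these paths distinct pairs $\{p,p'\}\subseteq\{1,\ldots,h\}$. If the path assigned $\{p,p'\}$ has ends $u_i$ and $u_{i'}$,
set $p_i=p$ and $p_{i'}=p'$; choose the remaining numbers $p_i$ arbitrarily.
Lemma~\ref{lemma-route} applied to the holes gives paths $P_1,\ldots,P_h$ in $\Lambda_j$ such that $u_i$ has a neighbor in $\mu(P_{p_i})$.
The sets $\mu(P_1),\ldots,\mu(P_h)$ and the $\binom{h}{2}$ paths form a $K_h$ minor, a contradiction.
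By Theorem~\ref{thm-gallai}, there is thus a set $A_j$ of at most $h^2$ vertices such that no component of $G-\mu(\Lambda_j)-A_j$
contains two of the sets $\mu(Q_{i,j})$. Let $A=A_1\cup A_2\cup A_3$.

Call an index $i$ \emph{good} if
\begin{itemize}
\item $A\cap\mu(q)=\emptyset$ for every $q$ whose column meets $W_i$, and
\item for each $j$, the component $G_{i,j}$ of $G-\mu(\Lambda_j)-A$ containing $\mu(Q_{i,j})$ contains no other vertex of $M$.
\end{itemize}
At most $2|A|$ indices violate the first condition. If $i$ satisfies it but violates the second one for $j$, then $G_{i,j}$ contains
a component of $M-\mu(\Lambda_j)-A$ that is not of the form $\mu(Q_{i',j})$.
As $M$ has maximum degree at most four, there are at most $4+4|A|$ such components, and each lies in $G_{i,j}$ for at most one $i$.
So at most $2|A|+3(4+4|A|)<50h^2$ indices are not good. Hence there are $2s$ consecutive good indices.
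Let $I$ consist of every second one of them. Then (b) holds.

For $i\in I$, let $D_i$ be the component of $G-A-(V(M)\setminus\mu(C_i))$ containing $\mu(C_i)$.
We have $D_i\subseteq G_{i,j}$ for each $j$, and in particular the sets $D_i$ are pairwise disjoint.
Any vertex $w\in N_G(D_i)\setminus A$ belongs to $M$. Choosing $j$ with $w\notin\mu(\Lambda_j)$, we get $w\in G_{i,j}$,
and hence $w\in\mu(Q_{i,j})\subseteq\mu(W_i)$. This proves (a).
\end{proof}

\subsection{Apices and crosses}

Fix $A$, $I$ and the sets $D_i$ from Lemma~\ref{lemma-isolate}. For $i\in I$, let $J_i=G[D_i\cup\mu(W_i)]$.
These graphs are connected, pairwise disjoint and disjoint from $A$, and $J_i$ meets $M$ only in $\mu(W_i)$.
At each of the four corners of $W_i$, a vertical edge of $\Gamma$ leaves $W_i$.
The ends in $\mu(W_i)$ of the four corresponding edges of $M$ are the \emph{terminals} of $J_i$.
A \emph{cross} in $J_i$ is a pair of disjoint paths, each joining two diagonally opposite terminals.

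\begin{lemma}\label{lemma-choose}
For some $i\in I$, the set $D_i$ has fewer than $t$ neighbors in $A$ and $J_i$ has no cross.
\end{lemma}
\begin{proof}
Suppose not. Since $A$ has at most $(3h^2)^t$ subsets of size $t$, the choice of $s$ leaves two cases.

In the first case, some $t$ vertices of $A$ all have neighbors in each of $h^2$ of the sets $D_i$.
Split the corresponding windows into $h$ consecutive groups of size $h$, and apply Lemma~\ref{lemma-route} to them,
with the numbers $p_i$ running through $1,\ldots,h$ in each group. By (b), the sets $\mu(P_p)$ avoid $A$.
Cut each path $P_p$ into $h$ consecutive subpaths, one passing each group.
Within a group, the subpaths of $P_p$ and $P_{p+1}$ are adjacent, as they occupy consecutive rows at any window with $p_i\ne p$.
So the $h^2$ subpaths form an $h\times h$ grid minor. Each of them runs just above its own window $W_i$,
and contracting $J_i$ into it gives an $H^\star$ minor of $G$, a contradiction.

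In the second case, $\binom{h}{2}$ of the graphs $J_i$ have a cross. Apply Lemma~\ref{lemma-route} to their windows,
choosing the numbers $p_i<h$ so that the successive exchanges of positions $p_i$ and $p_i+1$ reverse the sequence $1,\ldots,h$.
Take the corresponding paths in $M$, and at each window reroute the two paths running just above and just below it through the cross,
so that they exchange positions. We obtain $h$ disjoint paths in $G$. Every two of them enter a common graph $J_i$,
which is connected and meets none of the others. This gives a $K_h$ minor, a contradiction.
\end{proof}

\subsection{Finding a deep vertex}

\begin{proof}[Proof of Theorem~\ref{thm-deep}]
Take $i$ from Lemma~\ref{lemma-choose}, and write $C$, $W$, $D$ and $J$ for $C_i$, $W_i$, $D_i$ and $J_i$.
Let $A'=A\cap N_G(D)$ and $G'=G-A'$. Since $|A'|<t$, the graph $G'$ is $4$-connected.
The set $R=\mu(W)\setminus\mu(C)$ is connected and contains the terminals, $V(J)$ is the disjoint union of $D$ and $R$,
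and $N_{G'}(D)\subseteq R$.

Let $T$ be the planar graph given by Theorem~\ref{thm-two} for $J$ and its terminals.
A path through a component $Y$ of $J-V(T)$ can be shortcut by an edge of the clique $N_J(Y)$. Therefore,
\begin{equation}\label{eq-conn}
\text{if $S$ is connected in $J$, then $S\cap V(T)$ is empty or connected in $T$.}
\end{equation}
In particular, $R_0=R\cap V(T)$ is connected in $T$. Let $T'=T/R_0$, and let $z$ be the vertex arising from $R_0$.

Every component $Y$ of $J-V(T)$ meets $R$. Otherwise $Y\subseteq D$, and the set $N_{G'}(Y)=N_J(Y)$ of size at most three
would separate $Y$ from a terminal in $G'$. As $R$ is connected and meets $T$, it follows that $N_J(Y)$ contains a vertex of $R_0$.

Let $Z=V(G')\setminus(D\cap V(T))$. This set is the union of the components of $G'-D$ and of $J-V(T)$.
All of them meet the connected set $R\subseteq Z$, so $Z$ is connected.
If a vertex of $D\cap V(T)$ has a neighbor in $Z$, then this neighbor lies in $R_0$ or in a component $Y$ of $J-V(T)$.
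In both cases the vertex has a neighbor in $R_0$ in the graph $T$, because $N_J(Y)$ is a clique meeting $R_0$.
Hence $G'/Z$ is a subgraph of $T'$, with $z$ representing $Z$. In particular, $G'/Z$ is planar.

It remains to find a vertex of $\mu(C)\cap V(T)$ at distance greater than $r$ from $z$ in $T'$.
For $q\in C$, let $\nu(q)=\mu(q)\cap V(T)$. From $q$, go straight in each of the four directions to the boundary of $W$,
and then clockwise to the next corner. This gives four paths in $J$ from $\mu(q)$ to the terminals, disjoint outside $\mu(q)$.
So $\mu(q)$ is not contained in a component of $J-V(T)$, that is, $\nu(q)\neq\emptyset$.
Now apply (\ref{eq-conn}) to the sets $\mu(q)$, to $\mu(q)\cup\mu(q')$ for adjacent $q,q'\in C$, and to $\mu(q)\cup R$ for $q$ on the boundary of $C$.
We see that the sets $\nu(q)$ represent $C$ as a minor of $T'-z$, and that those on the boundary are adjacent to $z$.

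Choose $v\in\nu(q_0)$, where $q_0$ is the central vertex of $C$. The other vertices of $C$ form $hr$ concentric cycles.
We claim that for each such cycle $O$, every path from $v$ to $z$ in $T'$ meets $\nu(O)$.
Split $O$ into three paths, each containing a vertex that is not a corner of $O$.
They give three pairwise adjacent connected sets in $T'$. Each is adjacent to the connected set representing the part of $C$ inside $O$,
and to the connected set formed by $z$ and the part of $C$ outside $O$.
A path from $v$ to $z$ avoiding $\nu(O)$ would connect these last two sets and give a $K_5$ minor in the planar graph $T'$.
This proves the claim.

Thus the distance from $v$ to $z$ is greater than $r$ in $T'$, and hence also in $G'/Z$.
The sets $A'$ and $Z$ show that the vertex $v$ of $M$ is $r$-deep.
\end{proof}

\end{document}
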